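\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Spontaneous rotational symmetry breaking and an Ising-nematic phase in a two-dimensional magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a square-lattice Ising magnet with short-range pair interactions has a nematic phase: rotational symmetry is spontaneously broken, translational symmetry is intact, and spin correlations decay exponentially. The model is the angle-dependent exchange $J+J_a\cos4\phi$ of DaSilva, Ferreira and Caparica, kept up to second neighbors and placed in a uniform field. The single ratio $J_a/J$ drives it from a polarized paramagnet through the nematic phase to stripes. The proof covers the $J_1$-$J_2$ model with ferromagnetic $J_1$ for every $J_2/J_1>1/2$, where this phase had been predicted by cluster-variation and Monte Carlo calculations. At low temperature $T$ we find all periodic Gibbs states in a region of each of the three phases, and obtain the leading behavior of the nematic order parameter. We also show, with upper and lower bounds that match up to a constant, that the nematic range of fields has width of order $Te^{-4J_1/3T}$.
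\end{abstract}

\maketitle

Competing interactions often arrange the spins of a two-dimensional magnet in stripes, which break both the rotations and the translations of the lattice. The two symmetries need not be restored together. If the stripes lose their positions but keep a common direction, the result is an Ising-nematic phase. Such phases have been discussed for correlated electrons~\cite{Fradkin} and for ultrathin magnetic films~\cite{Cannas}.

For Ising spins the evidence has come from simulations and approximate theories. DaSilva, Ferreira and Caparica~\cite{DFC} proposed an exchange that depends on the direction of the bond, and reported that one parameter tunes it between ferromagnetic, striped and nematic states. They identified the nematic state from simulated configurations. The work closest to ours is that of Guerrero, Stariolo and Almarza~\cite{GSA}, who found a nematic phase in the $J_1$-$J_2$ model in a field, at $J_2/J_1=0.6$ and $1$, by the cluster variation method and by Monte Carlo simulation.

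Proofs exist for other kinds of systems. For XY spins, orientational order is known~\cite{BCK} and magnetic order is excluded by the Mermin-Wagner theorem, which has no analog for Ising spins. Nematic order is also known for hard rods and rectangles~\cite{IVZ,DG,HeRods} and for the interacting dimers of Heilmann and Lieb~\cite{HL,JL,He}. In those gases the particles are anisotropic by definition. Hadas and Peled~\cite{HP} proved that $2\times2$ hard squares order in columns, a phase that still breaks translations along one axis. To our knowledge, a nematic phase has not been proved for any Ising magnet with finite, square-symmetric pair couplings.

Here we give such a proof. It shows that the one-parameter tuning proposed in Ref.~\cite{DFC} does occur once second neighbors and a field are included. It confirms the prediction of Ref.~\cite{GSA} for all $J_2/J_1>1/2$, and it determines the size of the nematic region. Our strategy for orientational order comes from Ref.~\cite{HP}: we use its straight ``sticks'' crossing rectangles with margins, its comparison of rectangles of different shapes, and its infinite-volume chessboard estimate. As in Refs.~\cite{HP,He}, we then compare two independent samples. The new ingredients are a bound on spin clusters of arbitrary shape and an analysis of the dilute regime, in which the oriented objects occupy a vanishing fraction of the lattice.

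The exchange of Ref.~\cite{DFC} between spins $\sigma_i,\sigma_j=\pm1$ is $J(1+\kappa\cos n\phi_{ij})$, where $J>0$, $\kappa=J_a/J$, and $\phi_{ij}$ is the angle between the bond and the horizontal axis. That paper keeps only nearest neighbors, and this case is covered by Onsager's solution~\cite{Onsager44}. For $n=4$ it is the isotropic Ising model. For $n=2$ the couplings are $J_{x,y}=J(1\pm\kappa)$, so the anisotropy is explicit, and $\sinh(2|J_x|/T_c)\sinh(2|J_y|/T_c)=1$ (we set $k_B=1$). At $|\kappa|=1$ the lattice splits into independent chains and $T_c=0$. The value $T_c\simeq0.644J$ reported there therefore cannot be a transition of the infinite system. At that temperature the correlation length of a chain is about $250$ sites, while the simulated sizes were at most $72$.

We take $n=4$, which preserves the symmetry of the square, and add the diagonal bonds and a field $h\ge0$:
\begin{equation}
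\mathcal H=-J_1\sum_{\langle ij\rangle}\sigma_i\sigma_j+J_2\sum_{\langle\langle ij\rangle\rangle}\sigma_i\sigma_j-h\sum_i\sigma_i ,
\label{H}
\end{equation}
with $J_1=J(1+\kappa)$ and $J_2=J(\kappa-1)$. In what follows $J_1$ and $J_2$ may be any numbers with $J_1>0$ and $h_c\equiv4J_2-2J_1>0$. For the angular exchange this means $\kappa>3$.

We start at zero temperature. Call a site occupied if its spin is down, and let $\omega$ be the set of occupied sites. Write $\mathcal H$ as a sum over plaquettes, sharing each nearest-neighbor bond between two plaquettes and each site between four. At $h=h_c$ the plaquette energies, relative to the empty plaquette, are as follows.
\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}c}
\hline\hline
type & occupied sites & energy\\
\hline
0 & none & $0$\\
H & the two on one horizontal side & $0$\\
V & the two on one vertical side & $0$\\
1 & one & $J_1$\\
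3 & three & $J_1+h_c$\\
4 & four & $2h_c$\\
d & the two on one diagonal & $4J_1+h_c$\\
\hline\hline
\end{tabular}
\end{center}
At $h=h_c$ any collection of nonadjacent full rows, or of nonadjacent full columns, is a ground state. This is the point of maximum frustration. A smaller field selects the four patterns of stripes of width one, and a larger field selects the polarized state.

Positive temperatures are described by three numbers,
\begin{equation}
z=e^{-2J_1/T},\qquad \epsilon=e^{-h_c/T},\qquad \mu=2(h-h_c)/T .
\end{equation}
If $N_\alpha$ is the number of plaquettes of type $\alpha$, the Boltzmann weight of a finite $\omega$ is
\begin{equation}
W(\omega)=e^{-\mu|\omega|}\,z^{q}\,\epsilon^{N_3+2N_4+N_{\rm d}},\qquad q=\tfrac12(N_1+N_3)+2N_{\rm d}.
\label{W}
\end{equation}
Plaquettes of types 3, 4 and d are called \emph{defects}, and their number is $k$. Defects and plaquettes of type 1 are called \emph{irregular}, and their number is $I\le2q+k$. A horizontal \emph{stick} is a maximal run of H plaquettes in a row, that is, a straight piece of domain wall. Vertical sticks are defined in the same way. Sticks of different orientations cannot cross. A finite stick ends at two irregular plaquettes, so a finite $\omega$ has at most $2I$ sticks.

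Two sites \emph{touch} if they lie in a common plaquette, and \emph{clusters} are the components of $\omega$ under this relation. The weight (\ref{W}) is a product over clusters. A straight cluster of width one and length $l$ is called a \emph{rod} and has weight $z^2e^{-\mu l}$. A single site counts as a horizontal rod.

By a state we mean an infinite-volume Gibbs measure. It is periodic if it is invariant under a sublattice of translations of finite index. Such states exist, since any limit of states on tori is one. For a translation-invariant state the nematic order parameter~\cite{GSA} is
\begin{equation}
\Psi=\tfrac12\langle\sigma_0\sigma_{e_1}-\sigma_0\sigma_{e_2}\rangle ,
\end{equation}
where $e_1,e_2$ are the unit vectors. It equals the density of H plaquettes minus that of V plaquettes. Our result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{For each $\theta\in(0,\frac12)$ there are positive constants $c$, $C$ and $\epsilon_0$, depending only on $\theta$, such that the following holds whenever $z,\epsilon\le\epsilon_0$ and $h\ge0$.}

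(A) \emph{Paramagnet. If $\mu\ge10z^{2/3}$, there is exactly one periodic state.}

(B) \emph{Stripes. If $\mu\le-Cz$, the periodic states are the mixtures of four extremal states, one for each stripe pattern. In each of the four, every spin agrees with the pattern with probability at least $1-\theta$.}

(C) \emph{Maximum frustration. If $|\mu|\le Cz$, there is an integer $a$ of order $1/z$ with the following property. Every periodic state is a mixture of a horizontal and a vertical periodic state, and both kinds exist. In a horizontal (vertical) state, every $a\times a$ square is crossed by a horizontal (vertical) stick with probability at least $1-\theta$.}

(D) \emph{Nematic phase. If $Cz\le\mu\le cz^{2/3}$, the periodic states are the mixtures of two extremal states $\nu_{\rm H}$ and $\nu_{\rm V}$, which are exchanged by a rotation through $\pi/2$. Both are invariant under all lattice translations. With $\rho=z^2/\mu^2$, the state $\nu_{\rm H}$ satisfies}
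\begin{gather}
(1-\theta)\,2\rho\le\Psi\le(1+\theta)\,2\rho ,\label{psi}\\
|\langle\sigma_0\sigma_x\rangle-\langle\sigma_0\rangle^2|\le Ce^{-c(\mu|x_1|+\rho|x_2|)} .\label{decay}
\end{gather}

The exponent $2/3$ has a simple meaning. For $\mu\gg z$ the down spins form a dilute gas of rods with length about $1/\mu$ and number density $z^2/\mu$. Onsager's excluded-volume argument~\cite{Onsager49} suggests alignment when the number of rods per squared length, $z^2/\mu^3$, is large. The spins can also form bent, branched and thick clusters, and the proof must control all of them.

We use four general tools. They are known, and we state them in the form needed. Terms $O(L)$ refer to the limit of a large system of side $L$, with all other parameters fixed.

($i$) \emph{Change of boundary condition.} Let the state $\nu$ be invariant under $P\mathbb Z^2$, let $f$ be a local function, and let $F_L$ be the sum of its $(L/P)^2$ translates by $P\mathbb Z^2$ in a box of side $L$. Then
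\begin{equation}
\nu(f)\le\liminf_{L\to\infty}\,(P/L)^2\ln\langle e^{F_L}\rangle_L ,
\label{jensen}
\end{equation}
where $\langle\cdot\rangle_L$ refers either to the torus or to the box with empty exterior. This follows from Jensen's inequality, because a change of boundary condition changes probabilities by a factor $e^{O(L)}$. Likewise, emptying one row and one column turns a torus configuration into a box configuration, and changes sums of weights by a factor $e^{O(L)}$. We call this cutting the torus.

($ii$) \emph{Peierls estimate.} A random set $B$ of cells of a square grid is \emph{$\eta$-rare} if $\Pr(S\subset B)\le\eta^{|S|}$ for every finite $S$. There is an absolute constant $\eta_0>0$ such that, for $\eta<\eta_0$, the complement of $B$ almost surely has a unique infinite edge-connected component, which we call the \emph{sea}. Moreover, for every cell and every integer $d\ge0$,
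\begin{equation}
\Pr(\text{a path outside the sea joins the cell to distance }d)\le(\eta/\eta_0)^{d+1},
\label{peierls}
\end{equation}
where diagonal steps are allowed and distance is the maximum norm (Ref.~\cite{HP}, Lemmas 6.2 and 6.4). In particular, a given cell is outside the sea with probability at most $\eta/\eta_0$.

Rarity survives two operations. A union of $m$ sets that are $\eta$-rare is $m\eta^{1/m}$-rare. Next, suppose that each cell of a second grid is assigned at most $m$ cells of the first, and that no cell is assigned more than $m'$ times. Then the cells that are assigned a member of $B$ form an $m\eta^{1/m'}$-rare set. Both facts follow by summing over the choice of a witness for each cell of $S$.

Our seas will carry labels. The existence of an infinite component with a given label is a tail event, invariant under the translations of the grid. Conditioning a periodic state on it thus gives another periodic state, to which all our estimates apply again.

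($iii$) \emph{Chessboard estimate.} Tile the lattice with rectangles of $a\times b$ plaquettes. Let $E$ be an event in one rectangle that is invariant under its two reflections. Suppose that on the torus, with $L$ a multiple of $2ab$,
\begin{equation}
\Pr(E\text{ occurs in every rectangle})\le\eta^{L^2/ab}e^{O(L)} .
\label{chess}
\end{equation}
Then the rectangles in which $E$ occurs are $\eta$-rare in every periodic state $\nu$~\cite{HP}. Indeed, $\mathcal H$ is a sum of symmetric plaquette terms, so the torus measure is reflection positive through lines of sites. The usual chessboard estimate~\cite{FILS} gives rarity on the torus with parameter $\eta+o(1)$. Let $G$ be the event that $E$ occurs throughout a finite set $S$ of rectangles. Apply Eq.~(\ref{jensen}) to $f=\ln(1+u1_G)$, with $u>0$ and $P$ a multiple of $2ab$ so large that the translates of $S$ are disjoint. Expanding the product gives $\nu(G)\ln(1+u)\le\ln(1+u\eta^{|S|})$, and we let $u\to0$.

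($iv$) \emph{Disagreement percolation}~\cite{vdB}. Draw $\omega$ and $\omega'$ independently from states $\nu$ and $\nu'$. If all clusters of sites at which they differ are almost surely finite, then $\nu=\nu'$. In that case $|\langle\sigma_0\sigma_x\rangle-\langle\sigma_0\rangle\langle\sigma_x\rangle|$ is at most twice the probability that $0$ and $x$ lie in the same such cluster. Both statements hold because exchanging $\omega$ and $\omega'$ on finite disagreement clusters preserves the product measure. The state is also extremal, as one sees by conditioning the two samples on tail events.

The first step specific to our model is to show that clusters other than rods have small total weight. Define $w_{y,\delta,\lambda}(\gamma)=y^{q}\delta^{k}e^{-\lambda|\gamma|}$, and let $\sum_{[\gamma]}$ run over finite clusters up to translation. We claim that there is an absolute constant $C_0$ such that, for $0<y\le\lambda\le1$ and $C_0\delta\le\frac12$,
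\begin{equation}
\sum_{[\gamma]\ \text{not a rod}}w_{y,\delta,\lambda}(\gamma)\le2C_0\delta\,\frac{y^2}{\lambda},
\qquad
\sum_{[\gamma]}w_{y,\delta,\lambda}(\gamma)\le\frac{3y^2}{\lambda}.
\label{sum}
\end{equation}
No relation between $\delta$ and $y$ is required, and this is why the theorem holds for every $J_2/J_1>1/2$. Rods of each orientation contribute at most $y^2/\lambda$, so only the first inequality needs proof.

Call a site of $\gamma$ a \emph{core} site if it belongs to a defect. Any other site has no occupied diagonal neighbor, and cannot have both a horizontal and a vertical occupied neighbor. Hence clusters with $k=0$ are rods. Now let $k\ge1$. A site outside the core is either an \emph{end}, with one neighbor, or a \emph{link}, with two opposite neighbors. Call the ends and the components of the core \emph{nodes}, and let $j$ be their number. We first show that
\begin{equation}
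q\ge\max(j,2).
\label{nodes}
\end{equation}
The extreme sites of the top and bottom rows give four plaquettes of type 1, so $q\ge2$. Suppose that $j\ge2$. Each end is the only occupied site of two plaquettes, which together contribute $1$ to $q$.

A core component $D$ is not all of $\gamma$, so some $v\in D$ is a nearest neighbor of a site $x\in\gamma$ outside the core, say $v=x+e_1$. The sites $v\pm e_2$ are diagonal neighbors of $x$ and are empty. A defect containing $v$ therefore has type 3 or d. Now add up the occupation numbers of all plaquettes that meet $D$. A site of $D$ is counted four times, and any other occupied site is counted twice for each of its neighbors in $D$. The total is even, so $D$ meets an even number of plaquettes of types 1 and 3. Thus $D$ meets a plaquette of type d or at least two of odd type, and these contribute at least $1$ to $q$. No plaquette has been counted for two nodes, which proves Eq.~(\ref{nodes}).

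To count the clusters, call core sites and ends \emph{special}. There are at most $4k$ core sites. Each end is joined to a core site by a straight, possibly empty, chain of links, so there are at most $20k$ special sites. Join two special sites by a short edge if they touch, and by a long edge if a nonempty chain of links runs between them. This graph is connected. Choose a spanning tree that contains a tree of short edges spanning each core component. It has at most $j-1$ long edges.

Record the rooted tree, the kind and direction of each of its edges, and the directions in which chains leave each special site. The number of possible records is at most exponential in $k$. The record and the lengths of the long tree edges fix the relative positions of all special sites. They then fix $\gamma$, because every other chain runs straight to the first special site it meets. Summing over one length gives $\sum_{l\ge1}e^{-\lambda l}\le1/\lambda$. By Eq.~(\ref{nodes}), the clusters with a given record and a given $j\le20k$ have total weight at most
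\[
\delta^k\,y^{\max(j,2)}\lambda^{-(j-1)}\le\delta^ky^2/\lambda .
\]
The clusters with $k$ defects thus contribute at most $(C_0\delta)^ky^2/\lambda$, and Eq.~(\ref{sum}) follows. Since each plaquette of type 1 contains a special site when $k\ge1$, every cluster also obeys
\begin{equation}
I\le81k+4 .
\label{Ik}
\end{equation}

Let $\bar\gamma$ be the set of sites that touch $\gamma$, including $\gamma$ itself. In any state $\nu$, erasing clusters gives
\begin{equation}
\nu(\gamma\text{ is a cluster})=W(\gamma)\,\nu(\bar\gamma\text{ is empty}),
\qquad
\nu(\gamma_1,\dots,\gamma_m\text{ are clusters})\le\prod_iW(\gamma_i)
\label{erase}
\end{equation}
for distinct finite $\gamma_i$. The same holds in a box with empty exterior.

If $\lambda=\min(\mu,1)\ge2z$, a periodic state has no infinite cluster. To see this, let $f$ be $\lambda/2$ times the number of sites in a $P\times P$ box whose cluster has at least $m$ sites. This is a local function. By Eqs.~(\ref{jensen}) and (\ref{erase}),
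\[
\nu(f)\le P^2\sum_{[\gamma]:\,|\gamma|\ge m}W(\gamma)e^{\lambda|\gamma|/2}.
\]
The summand is at most $w_{z,\epsilon,\lambda/2}(\gamma)$, so the right side tends to zero as $m\to\infty$ by Eq.~(\ref{sum}).

We can now treat the paramagnet, part (A). Put $\lambda=\min(\mu,1)$, which is at least $10z^{2/3}$ for small $z$. Since $l^2\le9\lambda^{-2}e^{\lambda l/4}$, Eq.~(\ref{sum}) gives
\[
\Theta\equiv\sum_{[\gamma]}|\gamma|^2W(\gamma)e^{\lambda|\gamma|/4}\le54z^2/\lambda^3<1/18 .
\]
Draw $\omega,\omega'$ from two periodic states. Suppose that $\omega\cup\omega'$ joins a given site to distance $d$. Then there is a chain $\gamma_1,\dots,\gamma_m$ of touching clusters, taken alternately from the two samples and distinct within each, such that $\gamma_1$ contains the site and $\sum_i|\gamma_i|\ge d$. At most $9|\gamma||\gamma'|$ translates of $\gamma'$ touch $\gamma$. By Eq.~(\ref{erase}), such a chain exists with probability at most
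\[
2e^{-\lambda d/4}\sum_{m\ge1}9^{m-1}\Theta^m\le e^{-\lambda d/4}.
\]
All disagreements lie in $\omega\cup\omega'$, so tool ($iv$) proves (A).

For the stripes, part (B), write $\mu=-s$. Since $h\ge0$ we have $e^{s}\le\epsilon^{-2}$. On an even torus,
\[
|\omega|-L^2/2=(N_4-N_0)/2+(N_3-N_1)/4 ,
\]
and a perfect stripe pattern shows that the partition function obeys $Z\ge e^{sL^2/2}$. Hence $W/Z\le e^{-sN_0/2}z^q\epsilon^{k/2}$. For fixed $t\ge1$ and sufficiently small $z$ and $\epsilon$, it follows that
\begin{equation}
\langle e^{sN_0/2}\,t^{I}\rangle_L\le\sum_\omega(t^2z)^q(t\sqrt\epsilon)^k\le e^{4t^2zL^2+O(L)} .
\label{tilt}
\end{equation}
For the last step, cut the torus and insert the factor $e^{\lambda(L^2-|\omega|)}\ge1$ with $\lambda=y=t^2z$. The sum over sets of clusters is at most the exponential of the sum over single clusters, to which Eq.~(\ref{sum}) applies.

Tile the lattice with strips of $a\times1$ plaquettes, where $a=\lceil2\ln t/s\rceil$. Call a strip bad if it contains an irregular plaquette or is entirely empty. If all strips are bad, then $e^{sN_0/2}t^I\ge t^{L^2/a}$. By Eq.~(\ref{tilt}) and tool ($iii$), the bad strips are $\eta$-rare with
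\[
\eta=t^{-1}e^{4t^2za},\qquad za\le z+2C^{-1}\ln t .
\]
We make $\eta$ as small as we please by choosing $t$ large, then $C$ large and $\epsilon_0$ small.

A good strip either consists only of H plaquettes, or consists of types 0 and V with at least one V. Strips of these two kinds cannot be edge neighbors. In the first kind every row of spins is constant and no column is, and in the second the opposite holds. Neighboring strips of the first kind belong to the same horizontal stripe pattern. So the sea either carries one of the two horizontal patterns or contains only plaquettes of types 0 and V. In the same way, the sea of $1\times a$ strips either carries one of the two vertical patterns or contains only types 0 and H.

Suppose that with positive probability neither sea carries a pattern, and condition on this. Each plaquette is then empty with probability at least $1-2\eta/\eta_0$. But Eqs.~(\ref{jensen}) and (\ref{tilt}) with $t=1$ bound the density of empty plaquettes by $8z/s\le8/C$, a contradiction.

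Every periodic state is therefore a mixture of periodic states in which a sea carries a definite pattern. In such a state each spin follows the pattern with probability at least $1-\eta/\eta_0\ge1-\theta$. Take samples from two states with the same pattern. The strips that are bad in either sample are $2\sqrt\eta$-rare, and the samples agree on the sea of the remaining strips. By Eq.~(\ref{peierls}) all disagreement clusters are finite, so the two states are equal and extremal. All four patterns occur by symmetry, and (B) is proved.

We turn to orientational order, which is needed for both (C) and (D). Take $C\ge4$. Put $\lambda=Cz$ in case (C) and $\lambda=\mu$ in case (D), so that $\max(|\mu|,4z)\le\lambda\le1$. Define
\begin{equation}
p=z^2/\lambda,\qquad \ell=1/(r\lambda),
\end{equation}
where $r=\lceil2^{16}(1+2C^2)\rceil$ in case (C) and $r=2^{16}$ in case (D). In both cases $rp\ge2^{16}(p+\lambda-\mu)$.

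Let $a,b\le\ell$ be multiples of $r$. A \emph{block} is a rectangle of $a\times b$ plaquettes. We use a grid of overlapping blocks, with horizontal spacing $a/r$ and vertical spacing $b/r$. The margins of a block are its first and last $b/r$ rows and its first and last $a/r$ columns. A block has type H if one of its nonmargin rows consists entirely of H plaquettes. It has type V if one of its nonmargin columns consists entirely of V plaquettes. Otherwise it is \emph{blank}. For equal or neighboring blocks, every nonmargin row of one meets every nonmargin column of the other. Hence no block has both types, and blocks of types H and V are never neighbors.

To show that blank blocks are rare, we first bound $Z$ from below. Divide every second row into segments of $m=\lceil1/\lambda\rceil+1$ sites. In each segment leave the last site empty and place at most one rod on the others. There are $m(m-1)/2$ such rods, each of weight at least $z^2e^{-2}$. Using $\ln(1+u)\ge u/2$ for $u=z^2m(m-1)/(2e^2)\le1$, we obtain
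\begin{equation}
\ln Z\ge pL^2/60-O(L).
\label{lower}
\end{equation}

Now suppose that all blocks of a tiling of the torus are blank. Horizontal sticks outside the margin rows, and vertical sticks outside the margin columns, are then shorter than $2\ell$. This remains true when we cut the torus along block boundaries. The number of occupied sites is at most the number of nonempty plaquettes, and there are at most $2I$ sticks, so
\[
|\omega|\le4L^2/r+5\ell I .
\]
Since $5\ell(\lambda-\mu)\le10/r<\ln2$ and $I\le2q+k$, we get
\[
W(\omega)\le e^{4(\lambda-\mu)L^2/r}\,w_{4z,2\epsilon,\lambda}(\omega).
\]
We sum the weight $w_{4z,2\epsilon,\lambda}$, per site, over the clusters that can occur. Rods of length at most $2\ell$ give at most $64\ell z^2=64p/r$. Longer rods must lie along margins and give at most $64p/r$. All other clusters give at most $64C_0\epsilon p$ by Eq.~(\ref{sum}). For small $\epsilon_0$ the restricted partition function therefore obeys
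\[
\ln Z_{\rm blank}\le\Big[\frac{4(\lambda-\mu)+128p}{r}+64C_0\epsilon p\Big]L^2+O(L)\le\frac{pL^2}{120}+O(L).
\]
Together with Eq.~(\ref{lower}), this gives Eq.~(\ref{chess}) with parameter $e^{-pab/120}$. The grid is a union of $r^2$ tilings. So in every periodic state the blank blocks are $\eta$-rare with
\begin{equation}
\eta=r^2\exp\!\Big(-\frac{pab}{120r^2}\Big).
\label{eta}
\end{equation}
When $pab$ is large the nonblank blocks have a sea, and all of its blocks have the same type.

We also need to compare different grids. Take a grid of $a\times b$ blocks and an arbitrarily shifted grid of $a\times b'$ blocks, with $b'=b$ or $b/2$, and assume that $\eta<\eta_0/4$ for both. If the first sea has type H, then almost surely so does the second. Otherwise, condition on the types being H and V. Fix a block $R$ of the first grid. Choose three stacked blocks of the second grid that cover all rows of $R$ and are displaced from it horizontally by less than $a/r$. With probability at least $1-4\eta/\eta_0>0$ all four blocks belong to their seas. Every row of $R$ then contains a V plaquette, which is impossible for a block of type H.

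From now on $a$ is the largest number of the form $r2^i$ not exceeding $\ell$. Then
\begin{equation}
\frac1{2r}<\lambda a\le\frac1r,\qquad pa^2\ge\frac{z^2}{4r^2\lambda^3}.
\label{a}
\end{equation}
The last quantity is as large as we wish, for small $z$ in case (C) and for small $c$ in case (D). By the comparison with $b'=b=a$, the type of the sea of $a\times a$ blocks does not depend on the position of the grid. Call a periodic state horizontal or vertical if this type is almost surely H or V, respectively. Conditioning on the type writes every periodic state as a mixture of the two kinds. Translations preserve each kind and a rotation through $\pi/2$ exchanges them, so both exist. In a horizontal state any $a\times a$ square has type H with probability at least $1-\eta/\eta_0$. This proves (C).

It remains to show that in case (D) there is no positional order. Here $\lambda=\mu$, $p=\mu\rho$, $\rho\le C^{-2}$ and $\mu^3/z^2\le c^3$. We introduce an integer $M$. A quantity is called \emph{small} if it can be made arbitrarily small by choosing first $M$ large, and then $c$, $1/C$ and $\epsilon_0$ small.

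Let $b$ be the least number of the form $r2^i$ with $pab\ge M$, and put $A=Ma$. Since $par\le\rho<M\le pa^2$, we have $r<b\le a$ and $pab<2M$. With Eq.~(\ref{a}) this gives
\begin{equation}
pAb\le2M^2,\qquad pA\le\frac{M\rho}{r},\qquad \frac{M}{2r}\le\mu A\le\frac Mr,\qquad b\le\frac{4rM}{\rho},\qquad \mu b\le4rMc^3 .
\label{scales}
\end{equation}
From here on, blocks have size $a\times b$, and their parameter $\eta$ in Eq.~(\ref{eta}) is small. Halving the height repeatedly from $a$ to $b$ shows that their sea has type H in every horizontal state. Its horizontal sticks will exclude vertical sticks much longer than $b$, while shorter vertical objects are rare because of their weight alone.

Partition the sites into \emph{tiles} of width $A$ and height $b$. A \emph{short rod} is a horizontal rod of length at most $A$. A \emph{tall stick} is a vertical stick of length at least $2b$. An occupied site is \emph{marked} unless its cluster is a short rod or the site lies in a plaquette of a tall stick. The marks of a cluster are determined by the cluster itself. We show that the tiles containing a mark are rare.

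A marked site lies in an irregular plaquette, in a vertical stick shorter than $2b$, or in a horizontal stick. The first two meet a bounded number of tiles, and a horizontal stick of length $l$ meets at most $2(2+l/A)$ tiles. A cluster $\gamma$ has at most $2I$ sticks, of total length at most $2|\gamma|$. By Eq.~(\ref{Ik}), every translate of $\gamma$ therefore marks at most
\[
m(\gamma)=C_1(1+k+|\gamma|/A)
\]
tiles, where $C_1$ is an absolute constant. Summing over the $Ab$ positions modulo the tiling, we see that at most $Ab\,m(\gamma)$ translates of $\gamma$ mark a given tile.

Define $u$ by $e^{(u+1)C_1}=M$. If every tile of a finite set $S$ is marked, the numbers $m(\gamma)$ of the clusters that mark $S$ add up to at least $|S|$. The exponential Markov inequality, Eq.~(\ref{erase}) and $m\le e^m$ give
\[
\nu(\text{every tile of $S$ is marked})\le e^{(\Sigma-u)|S|},\qquad
\Sigma=Ab\sum_{[\gamma]\ \text{with marks}}W(\gamma)\,e^{(u+1)m(\gamma)} .
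\]
For large $M$ we have $\ln M\le\mu A/2$, so $e^{(u+1)m(\gamma)}\le M^{1+k}e^{\mu|\gamma|/2}$. The clusters with marks are horizontal rods longer than $A$, vertical rods of length at most $2b$, and clusters that are not rods. Summing over these three classes with Eqs.~(\ref{sum}) and (\ref{scales}), we find
\begin{align}
\Sigma&\le Ab\,\big[\,2Mp\,e^{-\mu A/2}+2Mbz^2+4C_0M^2\epsilon p\,\big]\nonumber\\
&\le4M^3\big[\,e^{-M/4r}+\mu b+2C_0M\epsilon\,\big]\le1 .
\end{align}
The marked tiles are thus rare with the small parameter $e^{1-u}$.

For a tile $Q$, let $Q^+$ be the $9\times9$ array of tiles centered on it. Call $Q$ \emph{spoiled} if it contains a mark or if $Q^+$ contains a blank block. Each $Q^+$ contains at most $81Mr^2$ blocks, and each block lies in at most $81$ such arrays. Since $81Mr^2\eta^{1/81}$ is small, tool ($ii$) shows that the spoiled tiles are rare with a small parameter.

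If $Q$ is not spoiled, all blocks in $Q^+$ have the same type, which we call the type of $Q$. Neighboring unspoiled tiles have the same type. A tall stick through a site of $Q$ would span some block of $Q^+$ in a nonmargin column, and that block would have type V. Consequently, \emph{every occupied site of an unspoiled tile of type H belongs to a short rod.}

Now draw $\omega$ and $\omega'$ independently from two horizontal states. Say that $Q$ has a \emph{contact} if a short rod of one sample meets $Q$ and touches a short rod of the other sample. A short rod has at most $2Ab$ translates that meet $Q$, and at most $9A$ that touch a given short rod. The weights of all horizontal rods sum to at most $p$ per site. The possible contacts at $Q$ thus have total weight at most $2\,(2Abp)(9Ap)\le M^3\rho$. Both rods lie in the $5\times5$ array around $Q$, so tiles whose indices agree modulo $5$ involve distinct rods. By Eq.~(\ref{erase}), the tiles with a contact are $(M^3\rho)^{1/25}$-rare.

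Call a tile bad if it has a contact, or if a tile of the $3\times3$ array around it is spoiled in either sample. The bad tiles are $\eta'$-rare with $\eta'$ small, so the other tiles have a sea. This sea has type H in both samples, since otherwise there would be an infinite connected set of blocks of type V.

Let $Q$ lie in this sea, and let a site of $Q$ be occupied in one sample. It belongs to a short rod $\gamma$, and $\bar\gamma$ lies in the $3\times3$ array around $Q$. A site of $\bar\gamma$ occupied in the other sample would also belong to a short rod, which would make a contact. So $\gamma$ is a whole cluster of $\omega\cup\omega'$. Hence every cluster of $\omega\cup\omega'$ either is a single short rod or avoids the sea, and by Eq.~(\ref{peierls}) all of them are finite.

Tool ($iv$) now shows that there is only one horizontal state $\nu_{\rm H}$, and that it is extremal. Its translates are horizontal states, so it is invariant under all translations. Its rotation $\nu_{\rm V}$ is the only vertical state. Tool ($iv$) and Eq.~(\ref{peierls}) also bound the spin correlation by a constant times $\exp[-\max(|x_1|/A,|x_2|/b)]$. With Eq.~(\ref{scales}) this gives Eq.~(\ref{decay}), after decreasing $c$ and increasing $C$ if necessary.

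Finally we compute the order parameter. Translation invariance and Eq.~(\ref{erase}) give
\begin{equation}
\Psi=\sum_{[\gamma]}\big[N_{\rm H}(\gamma)-N_{\rm V}(\gamma)\big]\,W(\gamma)\,\nu_{\rm H}(\bar\gamma\text{ is empty}).
\label{series}
\end{equation}
A horizontal rod of length $l$ has $N_{\rm H}=2(l-1)$ and $N_{\rm V}=0$, and
\[
\sum_{l\ge1}2(l-1)z^2e^{-\mu l}=\frac{2z^2}{(e^\mu-1)^2}=2\rho\,[1+O(\mu)] .
\]
Since $2l\le(4/\mu)e^{\mu l/2}$, the terms with $l>A$ add up to at most $8\rho e^{-M/4r}$. For a short rod $\gamma$, fix a tile that meets it and draw both samples from $\nu_{\rm H}$. If that tile is in the sea, only short rods can meet $\bar\gamma$. Thus $\nu_{\rm H}(\bar\gamma\text{ is empty})\ge1-\eta'/\eta_0-9Ap$, and the horizontal rods contribute $2\rho$ to Eq.~(\ref{series}) up to a small relative error.

Vertical rods of length at most $2b$ contribute at most $4b^2z^2=4(\mu b)^2\rho$ in absolute value. If $\gamma$ is a longer vertical rod and $\bar\gamma$ is empty, a certain fixed block has an empty plaquette in every row, and so is not of type H. This has probability at most $\eta/\eta_0$, so these rods contribute at most $2\rho\eta/\eta_0$. For the remaining clusters we use $N_{\rm H}+N_{\rm V}\le2|\gamma|$ and Eq.~(\ref{sum}), which bound their contribution by $16C_0\epsilon\rho$. All three terms are small compared with $\rho$. This proves Eq.~(\ref{psi}) and part (D). To fix the constants, we choose $C$ large enough for both (B) and (D), and then $\epsilon_0$ small enough for all four parts. The proof of the theorem is complete.

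The theorem determines the shape of the low-temperature phase diagram. Let $\mathcal N(T)$ be the set of fields $h\ge0$ at which there are exactly two extremal periodic states, both translation invariant and with $\Psi\ne0$. Parts (A), (B) and (D) give
\begin{equation}
\big[\tfrac12CTz,\ \tfrac12cTz^{2/3}\big]\ \subset\ \mathcal N(T)-h_c\ \subset\ \big[-\tfrac12CTz,\ 5Tz^{2/3}\big].
\end{equation}
The width of the nematic range is therefore bounded above and below by constant multiples of $Te^{-4J_1/3T}$. The phase persists at arbitrarily low positive temperatures. Positional order is lost within a distance of order $Te^{-2J_1/T}$ from $h_c$, whereas orientational order survives to the much larger distance $Te^{-4J_1/3T}$. At a fixed field slightly above $h_c$ the ground state is isotropic, and the nematic phase appears on heating, because $\mu/z^{2/3}$ decreases with $T$.

For the angular exchange, $\mu=4J(\kappa_c-\kappa)/T$ with $\kappa_c=3+h/2J$. At any fixed $h>0$ and low enough $T$, increasing $\kappa$ through a neighborhood of $\kappa_c$ thus takes the magnet from the paramagnet through the nematic phase to the stripes. The nematic range of $\kappa$ has width of order $(T/J)\,e^{-4J(1+\kappa_c)/3T}$. By part (C), rotational symmetry is broken at positive temperature even at the maximally frustrated point $\kappa=\kappa_c$.

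To conclude, an Ising magnet with first- and second-neighbor exchange and the full symmetry of the square lattice has a nematic phase between its striped and paramagnetic phases, and one coupling ratio tunes it through all three. The constants in our proof are far from optimal, and we have not determined the order of the transitions or classified nonperiodic states. The field is essential to the argument, since it keeps the minority domains thin. Whether a short-range pair interaction can give a nematic phase at zero field, with spin-flip symmetry unbroken, is not settled here.

\end{document}
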